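# A nearly optimal gap in the upper bound for the k-th eigenvalue of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph of order $n\ge k$ satisfies $\lambda_k\le\alpha_kn-1$, where $\alpha_k=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}$. Equality requires a maximal equiangular tight frame in $\mathbb R^{k-1}$. When there is no such frame, the best known explicit improvement of $\alpha_k$ has size $k^{-\Theta(k)}$ and applies only to certain odd $k$. We improve $\alpha_k$ by $\Omega(k^{-3/2}/\log k)$ whenever $\sqrt{k+1}$ is bounded away from the odd integers. For infinitely many $k$ this is optimal up to the logarithm. We also prove an explicit polynomial improvement for every $k$ for which no maximal frame exists, and a stability version of the equality characterization. The improved bounds also hold for maximal absolute projection constants.

## 1. Introduction

Let $\lambda_k(G)$ be the $k$-th largest adjacency eigenvalue of a graph $G$. Hong's problem, in the form given by Nikiforov [11], asks for
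$$c_k=\sup\{\lambda_k(G)/|V(G)| : |V(G)|\ge k\}.$$
Throughout, $k\ge3$, logarithms are natural, and
$$r=k-1,\qquad s=\sqrt{k+1},\qquad N=\frac{rk}{2},\qquad \beta=s-\frac2{s+1}=2r\alpha_k .$$
A *maximal equiangular tight frame* (maximal ETF) in $\mathbb R^r$ consists of unit vectors $v_1,\dots,v_N$ with $|\langle v_a,v_b\rangle|=1/s$ for $a\neq b$ and $\sum_a v_av_a^\top=\frac Nr I$.

Write $\|Q\|_1=\sum_{i,j}|q_{ij}|$. Let $\gamma(r)$ be the supremum of $\|Q\|_1/n$ over all $n$ and all $n\times n$ orthogonal projections $Q$ of rank $r$. This is the maximal absolute projection constant in dimension $r$; see [4]. Put
$$\Delta_k=\alpha_k-\frac{\gamma(r)}{2r}.$$

### Previous results

Sivashankar, Tang and Wakhare [13], following their separate preprints (see in particular [12]), proved that every graph of order $n\ge k$ satisfies
$$\lambda_k(G)\le(\alpha_k-\Delta_k)\,n-1. \tag{1}$$
Deręgowska and Lewandowska [4] proved that $\Delta_k\ge0$, so $\lambda_k(G)\le\alpha_kn-1$.

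Kumar, Mohar, Mojallal and Pragada [8] showed that $\lambda_k(G)=\alpha_kn-1$ holds exactly for the *Gerzon graphs*, which are built from a maximal ETF in $\mathbb R^{k-1}$. They posed the problem of finding the optimal improvement when no such frame exists.

Maximal ETFs are known for $k\in\{3,4,8,24\}$. For $k\ge5$ they can exist only if $k+1$ is an odd square [10]. Even then they may fail to exist, for example when $k=48$ or $k=80$ [1]; see also [14].

When there is no maximal ETF, the results of Kobos [7] and of [9] give $\Delta_k>0$, without an estimate. The best explicit estimate I know of is from [13]:
$$\Delta_k\ge \tfrac14(2k-2)^{-4k-4}\qquad\text{if $k\ge5$ is odd and $k+1$ is not a square.} \tag{2}$$

### New results

Let $\delta_k\in[0,1]$ be the distance from $\sqrt{k+1}$ to the nearest odd integer.

**Theorem A.** *Let $k\ge400$, and suppose that $k+1$ is not an odd square. Then*
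$$\Delta_k\ \ge\ \frac{\delta_k^2\log(e/\delta_k)}{800\,k^{3/2}\log k}\ \ge\ \frac1{6800\,k^{5/2}} .$$
*In particular, every graph $G$ of order $n\ge k$ satisfies*
$$\lambda_k(G)\le\Big(\alpha_k-\frac{\delta_k^2\log(e/\delta_k)}{800\,k^{3/2}\log k}\Big)n-1 .$$

The sequence $\delta_k$ is equidistributed in $[0,1]$, so for typical $k$ this gain has order $k^{-3/2}/\log k$. The exponent $3/2$ cannot be lowered.

**Theorem B.** *If $k=4^j+1$ with $j\ge5$, then*
$$\frac1{900\,k^{3/2}\log k}\le\Delta_k\le\alpha_k-c_k\le\frac1{k^{3/2}} .$$

The next theorem also covers small $k$ and the case where $k+1$ is an odd square.

**Theorem C.** *Let $k\ge3$. If $\mathbb R^{k-1}$ contains no maximal ETF, then $\Delta_k\ge1/(4k^9)$. Hence every graph $G$ of order $n\ge k$ satisfies*
$$\lambda_k(G)\le\Big(\alpha_k-\frac1{4k^9}\Big)n-1 .$$

Thus $\alpha_k$ is improved explicitly for every $k$ for which it can be improved at all. Theorem C is stronger than (2) whenever (2) applies. For $k=5$ it gives a gain of $1.28\cdot10^{-7}$, whereas (2) gives about $5\cdot10^{-23}$.

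**Theorem D (stability).** *For each $k\ge3$ there is a constant $C_k$ with the following property. Let $0\le\varepsilon\le1/(4k^9)$, and let $G$ be a graph on $\{1,\dots,n\}$, $n\ge k$, with $\lambda_k(G)\ge(\alpha_k-\varepsilon)n-1$. Then there are a maximal ETF $v_1,\dots,v_N$ in $\mathbb R^{k-1}$ and vectors $w_1,\dots,w_n\in\{\pm v_1,\dots,\pm v_N\}$ such that:*

1. *for all but at most $C_k\varepsilon n^2$ pairs $i\ne j$, we have $ij\in E(G)$ if and only if $\langle w_i,w_j\rangle>0$;*
2. *each $n_a=|\{i:w_i=\pm v_a\}|$ satisfies $|n_a-n/N|\le C_k\sqrt\varepsilon\,n$;*
3. *$\|\sum_iw_i\|\le C_k\sqrt\varepsilon\,n$.*

For $\varepsilon=0$, these three conditions say exactly that $G$ is a Gerzon graph. This recovers the necessity part of the characterization in [8].

I do not know whether the factor $\log k$ in Theorems A and B can be removed. No new exact value of $c_k$ is determined here.

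### Method

A nearly extremal projection gives a probability measure on the sphere (Section 2). From it we extract nearly equiangular vectors by volume sampling (Section 3). Neumann's theorem [10] says that if more than $2r$ lines in $\mathbb R^r$ have common angle $\arccos(1/s)$, then $s$ is an odd integer. We prove a robust version of this theorem (Section 4). The exponent $3/2$ comes from applying it to only $O(k\log k)$ sampled vectors, far fewer than $N$.

## 2. Nearly extremal projections

Call a rank-$r$ orthogonal projection $Q$ of order $n$ *$\varepsilon$-extremal* if
$$\|Q\|_1\ge(\beta-2r\varepsilon)n .$$
To prove $\Delta_k\ge\varepsilon$, it suffices to show that no $\varepsilon$-extremal projection exists.

The following form of the reduction in [13] implies (1). Here $J$ is the all-ones matrix and $\mathbf 1$ is the all-ones vector.

**Lemma 1.** *Let $G$ have order $n\ge k$ and adjacency matrix $A$, and put $W=2(A+I)-J$. There is a rank-$r$ orthogonal projection $Q$ with $Q\mathbf 1=0$ and*
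$$2r(\lambda_k(G)+1)\le\sum_{i,j}W_{ij}q_{ij}\le\|Q\|_1 .$$

*Proof.* The span of the top $k$ eigenvectors of $A$ contains an $r$-dimensional subspace orthogonal to $\mathbf 1$. Let $Q$ project onto it. Then
$$\operatorname{tr}(WQ)=2\operatorname{tr}((A+I)Q)\ge2r(\lambda_k(G)+1).$$
The second inequality holds because all entries of $W$ are $\pm1$. ∎

Let $Q$ be any rank-$r$ orthogonal projection. Write $Q=UU^\top$ with $U^\top U=I_r$. Write the rows of $U$ as $\ell_iu_i$, where $\ell_i\ge0$ and $u_i$ is a unit vector (arbitrary if $\ell_i=0$). Then $\sum_i\ell_i^2u_iu_i^\top=I_r$ and $\sum_i\ell_i^2=r$.

Put $L=\sum_i\ell_i$, and let $\nu$ be the probability measure that places mass $\ell_i/L$ at $u_i$. Let $u,u'$ be independent with law $\nu$, and put $t=|\langle u,u'\rangle|$. Using $2\ell_i\ell_j\le\ell_i^2+\ell_j^2$, we get
$$\|Q\|_1=L^2\,\mathbb Et,\qquad L^2\,\mathbb Et^2\le\sum_{i,j}\ell_j^2\langle u_i,u_j\rangle^2=n. \tag{3}$$

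The traceless symmetric $r\times r$ matrices, with the Frobenius inner product, form a space of dimension $N-1$. For a unit vector $x\in\mathbb R^r$ we may therefore define
$$\phi(x)=\Big(\frac s{\sqrt k}\Big(xx^\top-\frac1rI\Big),\ \frac1{\sqrt N}\Big)\in\mathbb R^N .$$
Then
$$\langle\phi(x),\phi(x')\rangle=\kappa(|\langle x,x'\rangle|),\qquad\text{where }\ \kappa(t)=\frac{s^2t^2-1}{k}.$$
In particular, $\phi(x)$ is a unit vector. Set
$$\Sigma=\mathbb E\,\phi(u)\phi(u)^\top,\qquad \zeta=\|\Sigma-I/N\|_F,\qquad \chi=\mathbb Et^2-\frac1r=\|\mathbb E\,uu^\top-I/r\|_F^2 .$$
Since $\operatorname{tr}\Sigma=1$, we have $\mathbb E\kappa(t)^2=\operatorname{tr}\Sigma^2=1/N+\zeta^2$.

For $t\in[0,1]$, put $y=(st+1)/(s+1)\in(0,1]$. Since $k=s^2-1$, we have $(s-1)\kappa(t)=(st-1)y$. Define
$$g(t)=(st-1)^2-(s-1)^2\kappa(t)^2=(st-1)^2(1-y^2)\ge0 .$$

Inequality (4) below comes from the argument of Bukh–Cox [2] and Deręgowska–Lewandowska [4], with the error terms retained. Compare the slack identity in [13].

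**Lemma 2.** *If $Q$ is $\varepsilon$-extremal and $0\le\varepsilon\le1/(24r)$, then*
$$\mathbb Eg(t)+(s-1)^2\zeta^2+\chi\le4s\varepsilon \tag{4}$$
*and*
$$\mathbb E\big[(1-\kappa(t)^2)(st-1)^2\big]\le\eta:=\frac{8s^2}{s-1}\,\varepsilon. \tag{5}$$

*Proof.* By (3), $\mathbb Et\ge(\beta-2r\varepsilon)\mathbb Et^2$. Hence
$$\mathbb Eg(t)+(s-1)^2\Big(\frac1N+\zeta^2\Big)=\mathbb E(st-1)^2\le1-s(2\beta-s-4r\varepsilon)\Big(\frac1r+\chi\Big). \tag{6}$$
Direct substitution gives
$$1-\frac{s(2\beta-s)}r=\frac{(s-1)^2}N. \tag{7}$$
Since $s\ge2$, we have $2\beta-s=s-\frac4{s+1}\ge\frac23$, and so $s(2\beta-s-4r\varepsilon)\ge1$. Now (4) follows from (6) and (7).

Next, $0\le1+\kappa(t)\le1+y$ and
$$1-\kappa(t)=(1-y)\frac{s(1+t)}{s-1}\le\frac{2s}{s-1}(1-y).$$
Therefore $(1-\kappa(t)^2)(st-1)^2\le\frac{2s}{s-1}g(t)$, and (5) follows from (4). ∎

## 3. Extracting nearly equiangular vectors

For a tuple $x=(x_1,\dots,x_m)$ of unit vectors in $\mathbb R^r$, define
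$$\mathcal E(x)=\sum_{i\ne j}\big(s|\langle x_i,x_j\rangle|-1\big)^2,$$
where the sum is over ordered pairs. Let $S$ be the symmetric matrix with zero diagonal and $S_{ij}=\operatorname{sgn}\langle x_i,x_j\rangle$ for $i\ne j$, where $\operatorname{sgn}0=1$. Let $M=(s\langle x_i,x_j\rangle)_{i,j}$. Then
$$\operatorname{rank}M\le r,\qquad \|sI+S-M\|_F^2=\mathcal E(x). \tag{8}$$

We use volume sampling, a technique from low-rank matrix approximation [5]. Let $\Gamma_m(x)$ be the Gram determinant of $\phi(x_1),\dots,\phi(x_m)$, and put $d_m=\int\Gamma_m\,d\nu^m$, with $d_0=1$. If $d_m>0$, let $\mathbb P_m$ be the probability measure with density $\Gamma_m/d_m$ with respect to $\nu^m$. Write $\mathbb E_m$ for its expectation. This measure suits our purpose because $\Gamma_2=1-\kappa^2$ is exactly the weight in (5).

**Lemma 3.** *Assume the hypotheses of Lemma 2.*

*(a) If $m\ge2$ and $\sigma:=m/N+\zeta\sqrt m<1$, then $d_m>0$ and*
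$$\mathbb E_m\mathcal E\le \frac{m(m-1)\eta}{(1-\sigma)^2}.$$

*(b) If $N\zeta<1$, then $d_N>0$ and*
$$\mathbb E_N\mathcal E\le \frac{N^2\eta}{(1-N\zeta)^2}.$$
*Moreover, under $\mathbb P_N$ each $x_a$ has density at most $1/(1-N\zeta)$ with respect to $\nu$.*

*Proof.* Adjoining a vector multiplies a Gram determinant by the squared distance from that vector to the span of the previous ones.

(a) If $\Pi$ is an orthogonal projection in $\mathbb R^N$ of rank at most $m$, then
$$\mathbb E\|(I-\Pi)\phi(u)\|^2=1-\operatorname{tr}(\Sigma\Pi)\ge1-m/N-\zeta\sqrt m=1-\sigma .$$
So $d_{j+1}\ge(1-\sigma)d_j$ for $j<m$. In particular, $d_m\ge(1-\sigma)^2d_{m-2}>0$.

Fischer's inequality [6] gives
$$\Gamma_m(x)\le\Gamma_2(x_1,x_2)\,\Gamma_{m-2}(x_3,\dots,x_m).$$
Hence the density of $(x_1,x_2)$ with respect to $\nu^2$ is at most $(1-\kappa^2)/(1-\sigma)^2$. The claim follows from (5) and symmetry.

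(b) The least eigenvalue $\mu$ of $\Sigma$ satisfies $\mu\ge1/N-\zeta>0$. Put $\psi=\Sigma^{-1/2}\phi$, and let $\Gamma'_j$ be the corresponding Gram determinants. Then $\Gamma'_N=\Gamma_N/\det\Sigma$.

Since $\mathbb E\psi(u)\psi(u)^\top=I$, integrating $\Gamma'_{j+1}$ over its last variable gives $(N-j)\Gamma'_j$. Thus $d_N>0$, and $\mathbb P_N$ has density $\Gamma'_N/N!$. Its one-point and two-point marginal densities are
$$\frac{\Gamma_1'}N\le\frac1{N\mu},\qquad \frac{\Gamma'_2}{N(N-1)}\le\frac{1-\kappa^2}{N(N-1)\mu^2}.$$
Here we used that $\Sigma^{-1/2}$ multiplies lengths by at most $\mu^{-1/2}$ and areas by at most $\mu^{-1}$. Apply (5) again. ∎

## 4. A robust Neumann theorem, and proofs of Theorems A and B

In this section $\delta=\delta_k>0$ and $\omega=\log(e/\delta)\ge1$. The next proof uses a logarithmic auxiliary inequality, in the style of the Schur–Siegel–Smyth trace problem.

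**Lemma 4.** *Any $m>k$ unit vectors in $\mathbb R^r$ satisfy*
$$\mathcal E(x)\ge\delta^2\Big(m-k-\frac{2k}\omega\log\frac{2m^2}k\Big).$$

*Proof.* Let $a$ be an odd integer nearest to $s$. Put $\theta=(a-s)/2$, so that $|\theta|=\delta/2$. The matrix
$$Z=\tfrac12(aI+S+J)$$
is symmetric and has integer entries. Its diagonal entries equal $(a+1)/2$, and its other entries are $0$ or $1$.

By (8), the squared Frobenius distance from $Z-\theta I$ to $\frac12(M+J)$ is $\mathcal E(x)/4$. The matrix $\frac12(M+J)$ has rank at most $k$. Order the eigenvalues $z_i$ of $Z$ so that $|z_1-\theta|\ge\dots\ge|z_m-\theta|$. The Eckart–Young theorem [6] gives
$$\frac{\mathcal E(x)}4\ge\sum_{i>k}(z_i-\theta)^2. \tag{9}$$

We claim that every real $z\ne0$ satisfies
$$(z-\theta)^2\ge\frac{\delta^2}4+\frac{\delta^2}\omega\log|z|. \tag{10}$$
Write $|z|=\delta p$ with $p>0$. Then $(z-\theta)^2-\delta^2/4\ge\delta^2(p^2-p)$. Since $p^2-p\ge p-1\ge\log p$ and $p^2-p\ge-1$,
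$$\omega(p^2-p)=(p^2-p)+(p^2-p)\log(1/\delta)\ge\log p-\log(1/\delta)=\log|z| .$$
This proves (10). For $z=0$ we have $(z-\theta)^2=\delta^2/4$.

The product of the nonzero eigenvalues of $Z$ is, up to sign, a nonzero coefficient of its characteristic polynomial. Its absolute value is therefore at least $1$. By concavity of the logarithm,
$$\sum_{i>k,\ z_i\ne0}\log|z_i|\ \ge\ -\frac12\sum_{i\le k}\log(1+z_i^2)\ \ge\ -\frac k2\log\Big(1+\frac{\|Z\|_F^2}k\Big). \tag{11}$$

Since $0<(a+1)/2\le s/2+1\le s$, we have $\|Z\|_F^2\le m(m-1)+ms^2=m^2+mk$. Since $k(m+1)\le m^2$, it follows that $1+\|Z\|_F^2/k\le2m^2/k$. Combining (9), (10) and (11) gives
$$\frac{\mathcal E(x)}4\ge(m-k)\frac{\delta^2}4-\frac{\delta^2k}{2\omega}\log\frac{2m^2}k ,$$
as required. ∎

**Proof of Theorem A.** With $a$ as above, $s^2-a^2$ is a nonzero integer, so $\delta\ge1/(2s+1)$. For $k\ge400$ this gives $1\le\omega\le\log k$. Put
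$$T=\frac{k\log k}\omega\in[k,\,k\log k],\qquad m=\lceil14T\rceil,\qquad\varepsilon=\frac{\delta^2}{800\,T\sqrt k}.$$
Then $\varepsilon\le1/(24r)$. Suppose that an $\varepsilon$-extremal projection exists.

Using $k\ge400$, $s\ge20$ and (4), we obtain
$$\frac mN\le\frac{28\log k+2/k}{k-1}<0.421,\qquad m\zeta^2\le15T\cdot\frac{4s\varepsilon}{(s-1)^2}\le\frac{0.075}{361}<0.015^2 .$$
So $\sigma<0.44$. Also,
$$\eta=8\Big(s+1+\frac1{s-1}\Big)\varepsilon\le8.5\sqrt k\,\varepsilon .$$
By Lemma 3(a), some $m$-tuple $x$ satisfies
$$\frac{\mathcal E(x)}{m(m-1)}\le\frac{8.5}{0.56^2\cdot800}\cdot\frac{\delta^2}T<\frac{\delta^2}{29\,T}. \tag{12}$$

On the other hand, $m\le N/2\le k^2/4$, so $\log(2m^2/k)\le3\log k$. Lemma 4 gives
$$\mathcal E(x)\ge\delta^2(m-k-6T)\ge\delta^2(m-7T)\ge\delta^2m/2 .$$
Since $m-1<14T$, we get $\mathcal E(x)/(m(m-1))>\delta^2/(28T)$. This contradicts (12). Hence $\Delta_k\ge\varepsilon$, which is the first inequality.

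The function $\delta^2\log(e/\delta)$ is increasing on $(0,1]$, and $(2s+1)^2\le4.25k$ for $k\ge400$. Thus
$$\delta^2\omega\ge\frac{\log(e(2s+1))}{(2s+1)^2}\ge\frac{\log k}{8.5\,k}.$$
This gives the second inequality. The graph bound follows from (1). ∎

**Proof of Theorem B.** Here $2^j<s<2^j+2^{-j}$, so $\delta_k\ge31/32$ and $\delta_k^2>8/9$. Theorem A gives the first inequality, and (1) gives the second.

For the third we use the Kerdock line sets [3]. For $r=4^j$, the space $\mathbb R^r$ has $r/2+1$ orthonormal bases such that $|\langle x,x'\rangle|=1/\sqrt r$ whenever $x$ and $x'$ lie in different bases. Take these basis vectors and their negatives as the $n=r(r+2)$ vertices of a graph $G$. Join two distinct vertices when their inner product is positive.

A vertex $x$ has no neighbours from its own basis. It has $r$ neighbours from each other basis $\mathcal B$, and their sum is
$$\sum_{b\in\mathcal B}\operatorname{sgn}\langle x,b\rangle\,b=\sqrt r\sum_{b\in\mathcal B}\langle x,b\rangle b=\sqrt r\,x .$$
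So the $r$ coordinate functions are linearly independent eigenvectors with eigenvalue $r^{3/2}/2$. They are orthogonal to $\mathbf 1$, which has eigenvalue $r^2/2$. Hence $\lambda_k(G)\ge r^{3/2}/2$, and
$$c_k\ge\frac{\sqrt r}{2(r+2)} .$$
Finally, $s-\sqrt r=2/(s+\sqrt r)\le2/(s+1)$, so $\beta\le\sqrt r$. Therefore
$$\alpha_k-c_k\le\frac1{2\sqrt r}-\frac{\sqrt r}{2(r+2)}=\frac1{\sqrt r\,(r+2)}\le k^{-3/2}.$$
This proves Theorem B. ∎

## 5. Rounding to an exact frame, and proof of Theorem C

**Lemma 5.** *Let $x_1,\dots,x_N$ be unit vectors in $\mathbb R^r$ with*
$$\xi:=\sqrt{\mathcal E(x)}<\frac1{k(k+1)}.$$
*Then $I+S/s$ is the Gram matrix of a maximal ETF in $\mathbb R^r$. Moreover, the Gram matrix $K$ of $\phi(x_1),\dots,\phi(x_N)$ has least eigenvalue at least $0.93$.*

*Proof.* **Step 1: the vectors are close to a tight frame.** Write $K=I+F$ and $t_{ij}=|\langle x_i,x_j\rangle|$. The diagonal of $F$ is zero. Since $\xi<0.1$, for $i\ne j$ we have
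$$|F_{ij}|=\frac{(st_{ij}+1)\,|st_{ij}-1|}k\le\frac{2.1\,|st_{ij}-1|}k.$$
So $\|F\|_F\le2.1\xi/k\le0.07$, which proves the assertion about $K$.

Let $\Phi$ be the $N\times N$ matrix with rows $\phi(x_i)$. It is invertible, because $K=\Phi\Phi^\top$. Its last column is $\mathbf 1/\sqrt N$, so $\mathbf 1^\top K^{-1}\mathbf 1=\|\Phi^{-1}\mathbf 1\|^2=N$. Consequently,
$$\mathbf 1^\top F\mathbf 1=\mathbf 1^\top(K+K^{-1}-2I)\mathbf 1=\mathbf 1^\top FK^{-1}F\mathbf 1\le\frac{N}{0.93}\Big(\frac{2.1\xi}k\Big)^2 .$$

Put $\rho=sk/2$. Then $\operatorname{tr}M=sN=r\rho$ and $r\rho^2=N^2+kN$. Let $\Pi$ be a rank-$r$ orthogonal projection whose range contains the range of $M$. Since $M_{ij}^2=1+kK_{ij}$,
$$\|M-\rho\Pi\|_F^2=\|M\|_F^2-r\rho^2=k\,\mathbf 1^\top F\mathbf 1\le2.38\,r\xi^2 .$$

**Step 2: an approximate quadratic equation.** Put $R=sI+S$ and $D=R-\rho\Pi$. By (8), Step 1 and the Cauchy–Schwarz inequality,
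$$\|D\|_F\le(1+\sqrt{2.38r})\,\xi\le\sqrt{(0.5+2.38)(2+r)}\;\xi\le1.7s\xi .$$
Let $Y=R^2-\rho R$. Expanding gives
$$Y=\rho\big(\Pi D\Pi-(I-\Pi)D(I-\Pi)\big)+D^2 .$$
Hence
$$\|Y\|_F\le\|D\|_F(\rho+\|D\|_F)\le s^2\xi\,(0.85k+0.289)\le k(k+1)\xi<1. \tag{13}$$

**Step 3: integrality.** We have $Y_{ii}=N-1+s^2-\rho s=0$. For $i\ne j$,
$$Y_{ij}=(S^2)_{ij}-\tau S_{ij},\qquad\text{where }\ \tau=\rho-2s=\frac{(k-4)s}2 .$$

Suppose that $\tau\notin\mathbb Z$. Then $k\ge5$ and $\tau>0$. The number $2\tau^2=(k-4)^2(k+1)/2$ is an integer. So an integer $p$ nearest to $\tau$ satisfies
$$|\tau-p|=\frac{|\tau^2-p^2|}{\tau+p}\ge\frac1{4\tau+1}.$$
Every off-diagonal entry of $Y$ has at least this absolute value. Hence $\|Y\|_F\ge(N-1)/(4\tau+1)$. But $6s\le s^2+9=k+10$, so
$$(N-1)-(4\tau+1)\ge\frac{k^2-15k+68}6>0 .$$
This contradicts (13).

Therefore $\tau\in\mathbb Z$, so $Y$ is an integer matrix, and (13) forces $Y=0$. Thus $R/\rho$ is an orthogonal projection, of rank $\operatorname{tr}R/\rho=r$. It follows that $R/s=I+S/s$ is the Gram matrix of a maximal ETF in $\mathbb R^r$. ∎

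**Proof of Theorem C.** Let $0\le\varepsilon\le1/(4k^9)$, and suppose that $Q$ is $\varepsilon$-extremal. We show that a maximal ETF exists. Taking $\varepsilon=1/(4k^9)$ then proves the theorem.

By Lemma 2, $\zeta^2\le8\varepsilon$ and $\eta\le8(k+1)\varepsilon$. In particular, $N\zeta\le k^{-5/2}/\sqrt2<0.1$. Lemma 3(b) gives
$$\mathbb E_N\mathcal E\le10N^2(k+1)\varepsilon .$$

For use in Section 6, we also control
$$H(x)=\sum_{a=1}^N\int g(|\langle u,x_a\rangle|)\,d\nu(u)\ge0 .$$
By Lemma 3(b), (4) and $Ns\ge6$,
$$\mathbb E_NH\le\frac{4Ns\varepsilon}{0.9}\le N^2(k+1)\varepsilon .$$
So some tuple $x=(x_1,\dots,x_N)$ satisfies
$$\mathcal E(x)+H(x)\le11N^2(k+1)\varepsilon. \tag{14}$$
Since $Nk(k+1)\le k^4/2$,
$$k^2(k+1)^2\,\mathcal E(x)\le\frac{11(k+1)}{16k}\le\frac{11}{12}<1 .$$
Lemma 5 now gives a maximal ETF in $\mathbb R^r$. ∎

## 6. Proof of Theorem D

In this section, implied constants depend only on $k$. Take $W$ and $Q$ from Lemma 1. Then $Q$ is $\varepsilon$-extremal. Since $\|Q\|_1\le\beta n$ by [4],
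$$\sum_{i,j}\big(|q_{ij}|-W_{ij}q_{ij}\big)\le2r\varepsilon n, \tag{15}$$
and every term of this sum is nonnegative. Choose $x$ as in (14), and let $v_1,\dots,v_N$ be the maximal ETF given by Lemma 5.

**Step 1: each $x_a$ is close to $v_a$.** Let $X$ and $V$ be the $r\times N$ matrices with columns $x_a$ and $v_a$. By (8) and (14),
$$P:=X^\top X-V^\top V=O(\sqrt\varepsilon).$$
By polar decomposition, we may apply an orthogonal map to the $v_a$ so that $C=VX^\top$ is symmetric and positive semidefinite.

Since $VV^\top=\frac NrI$, we have $C^2-(N/r)^2I=VPV^\top$. Hence $C=\frac NrI+O(\sqrt\varepsilon)$. The identity $CX-\frac NrV=VP$ then gives $X-V=O(\sqrt\varepsilon)$.

**Step 2: $\nu$ is concentrated near the vectors $\pm v_a$.** Let $u$ be any unit vector, and put $t_a=|\langle u,x_a\rangle|$. The matrix $\Phi$ in Lemma 5 is square, so
$$\sum_a\kappa(t_a)^2=\|\Phi\phi(u)\|^2\ge0.93 .$$
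Thus $\kappa(t_a)^2\ge1/(2N)$ for some $a$. For all $t\in[0,1]$ we have $|st-1|\ge|\kappa(t)|$ and $1-y^2\ge1-y\ge(1-t)/2$. So $g(t_a)\ge(1-t_a)/(4N)$ for this $a$. It follows that
$$\operatorname{dist}(u,\{\pm x_1,\dots,\pm x_N\})^2\le8N\sum_ag(t_a).$$

Let $w_i$ be a point of $\{\pm v_1,\dots,\pm v_N\}$ nearest to $u_i$. Integrate the last inequality against $\nu$, and use (14) and Step 1. This gives
$$\sum_i\frac{\ell_i}L\,\|u_i-w_i\|^2=O(\varepsilon). \tag{16}$$

**Step 3: the rows of $U$ have nearly equal lengths.** The equality in (6) gives $\mathbb E(st-1)^2\ge(s-1)^2/N$. By (7) and (4), this implies
$$\mathbb Et\le\frac\beta r+\frac{s\chi}2=\frac\beta r+O(\varepsilon).$$
Since $L^2\,\mathbb Et\ge(\beta-2r\varepsilon)n$, we obtain $L^2\ge(1-O(\varepsilon))rn$. The Cauchy–Schwarz inequality gives $L^2\le rn$. So $h=\sqrt{r/n}$ satisfies $0\le r-hL=O(\varepsilon)$.

Let $U'$ be the matrix with rows $hw_i$. Since $\sum_i(\ell_i-h)^2=2(r-hL)$, estimate (16) gives
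$$\|U-U'\|_F^2=\sum_i(\ell_i-h)^2+h\sum_i\ell_i\|u_i-w_i\|^2=O(\varepsilon). \tag{17}$$

**Step 4: the three conclusions.** Put $Q'=U'U'^\top$, with entries $q'_{ij}=\frac rn\langle w_i,w_j\rangle$. Then $|q'_{ij}|\ge r/(sn)$ for all $i,j$. Since $\|U\|_F^2=\|U'\|_F^2=r$, estimate (17) gives $\|Q-Q'\|_F^2=O(\varepsilon)$.

Consider the pairs with $W_{ij}\ne\operatorname{sgn}q'_{ij}$. At most $O(\varepsilon n^2)$ of them satisfy $|q_{ij}-q'_{ij}|\ge r/(2sn)$. For each of the others, $q_{ij}$ has the sign of $q'_{ij}$ and absolute value at least $r/(2sn)$. Such a pair contributes at least $r/(sn)$ to (15), so there are $O(\varepsilon n^2)$ of these too. This proves conclusion 1.

By (17), $U'^\top U'=I+O(\sqrt\varepsilon)$. Evaluating this quadratic form at $v_a$ gives
$$\frac rn\Big(n_a+\frac{n-n_a}{s^2}\Big)=1+O(\sqrt\varepsilon).$$
This rearranges to $n_a=n/N+O(\sqrt\varepsilon\,n)$, which is conclusion 2.

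Finally, $Q\mathbf 1=0$ implies $U^\top\mathbf 1=0$. Hence
$$h\Big\|\sum_iw_i\Big\|=\|(U'-U)^\top\mathbf 1\|=O(\sqrt{\varepsilon n}),$$
which is conclusion 3. ∎
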